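# Self force on a particle moving slower or faster than its own field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive mode-sum regularization for a point particle of arbitrary multipole structure, on an arbitrary trajectory, coupled to any strongly hyperbolic linear system. The system may have several propagation speeds. Linz, Friedman and Wiseman showed that for scalar, electromagnetic and gravitational fields one need only subtract $\pm AL+B$ from each mode, with $L=\ell+1/2$. We prove that this structure, with polynomials replacing $AL$ and $B$ for higher multipoles, holds whenever the particle emits no Cherenkov radiation. When it does radiate, and under explicit nondegeneracy conditions, the structure survives for the time-symmetric field but fails in general for the retarded field. The formula that replaces it has a term $C/L$ and a finite remainder $\Delta$, both integrals over the Cherenkov cone. We evaluate them in closed form for a mass on a generic orbit through a self-gravitating relativistic perfect fluid. On a generic supersonic orbit, $\Delta$ has a component perpendicular to the drag, which cannot be absorbed in the Coulomb logarithm.

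## I. INTRODUCTION

Most computations of the self-force on a particle near a black hole use the mode-sum method of Barack and Ori [1]. The retarded expression for the force is expanded in harmonics on a sphere through the particle. Its modes $f^{\ell\pm}$, evaluated from outside ($+$) or inside ($-$), are finite, and with $L=\ell+1/2$ the renormalized force is

$$
f^{ren}=\sum_{\ell=0}^\infty\left[f^{\ell\pm}\mp AL-B-C/L\right]-\Delta . \tag{1}
$$

Linz, Friedman and Wiseman (LFW) [2] showed that $C=\Delta=0$ for a scalar charge and, in Lorenz gauges, for an electric charge or a mass, on accelerated trajectories in generic smooth spacetimes. Later work treated coupled Einstein–Maxwell and Einstein–scalar perturbations [3], and higher terms in $1/L$ are known for particular backgrounds [4]. In all of these problems the fields share one light cone and the particle is slower than each of them.

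Neither property holds in matter. A fluid adds sound waves and advected modes, a crystal splits the light cone, and the particle may outrun some of the waves it excites. The usual Hadamard form of the Green's function is then unavailable.

In this paper we treat a general hyperbolic system and obtain the complete large-$\ell$ expansion

$$
f^{\ell\pm}\sim\sum_{n\le n_0}(B_n\pm A_n)Z_n(L),\qquad Z_n(L):=L\,\frac{\Gamma(L+1+n/2)}{\Gamma(L-n/2)} . \tag{2}
$$

Each $Z_n$ is a rational function of degree $n+2$ and parity $(-1)^n$, and is a polynomial for $n\ge-2$. In particular $Z_{-1}=L$, $Z_{-2}=1$ and $Z_{-3}=L/(L^2-\frac14)$. The coefficient $A_n$ vanishes unless $n$ is odd and $n\ge-1$. Under the hypotheses stated in Sec. II, we prove the following.

1. If the particle emits no Cherenkov radiation, every odd $B_n$ vanishes and $\Delta=0$. This holds for all multipole sources and for force operators of any order. It contains the LFW result.
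2. If it does emit Cherenkov radiation, the odd $B_n$ and $\Delta$ are explicit integrals over the Cherenkov cone. Some odd $B_n$ is nonzero for a suitable source and force, so the condition in item 1 is sharp.
3. The half-retarded plus half-advanced field has the structure of item 1 in both regimes.

### The renormalization prescription and its relation to earlier work

We define $f^{ren}$ as the finite part of a local average of the retarded force. This is a smeared version of the angle averages of Quinn and Gralla [5], and in the cases studied by LFW it gives the Detweiler–Whiting force [6]. We do not derive it from a model of an extended body. In a medium, such a model adds local terms, due for example to accretion, that must be fixed by matching [7,8].

The logarithmic divergence of supersonic gaseous drag is well known [9]. Its relativistic coefficient is due to Barausse [10], and its appearance in a Newtonian multipole sum was studied in [11]. Dynamical friction has recently been formulated as a self-force [7,12].

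The closest work is by Wilson-Gerow [8]. He treats a circular Schwarzschild orbit, keeps the sound-exchange diagram at first order in the density, and uses a tangent-space approximation to find the $C/L$ term and a finite conversion constant. We recover his results. Our treatment of the fluid allows generic orbits and backgrounds, is exact in the density, and bounds the errors. The transverse part of $\Delta$ vanishes on the orbits he considers.

We borrow three tools from analysis: Lax's geometric optics [13], the transmission property of symbols [14], and the observation of Kontsevich and Vishik [15] that parity can make the finite part of a symbol integral independent of its cutoff.

Section II finds the short-distance expansion of the field, and Sec. III derives the mode-sum formula. Section IV applies it to a mass in a fluid, and Sec. V gives an example and two checks. We use signature $(-+++)$ and set Newton's constant and the speed of light to 1.

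## II. SELF-FORCE AND THE SINGULAR FIELD

### A. The field equations and the renormalized force

Rotate the spherical coordinates so that the point $z(0)$ of the trajectory is at $t=0$, $r=r_0$, $\theta=0$. As in [1,2], let

$$x^1+ix^2=\rho e^{i\phi},\qquad \rho=2\sin(\theta/2),\qquad x^3=r-r_0 ,$$

so that $d\Omega=dx^1dx^2$. We work in the comoving coordinates $y=x-z(t)$.

After adjoining time derivatives as unknowns, we write the field equations as

$$
\partial_t\Phi=\mathcal H(t,y,\partial_y)\Phi+J,\qquad J=\sum_I j_I(t)\,\partial^I\delta^3(y). \tag{3}
$$

The sum over multi-indices $I$ is finite, and all coefficients are smooth. We assume there are integer weights $d_a$ such that $\mathcal H_{aa'}$ has order at most $1+d_a-d_{a'}$. For a wave equation, the field has weight 0 and its time derivative has weight 1.

The principal matrix $H(t,y,\xi)$ is obtained by keeping the terms of exactly that order and replacing $\partial_y$ by $\xi$. We assume strong hyperbolicity, meaning that $H$ has a positive symmetrizer that is smooth for $\xi\neq0$. The Cauchy problem is then well posed in every Sobolev space [16]. Since the analysis is local, we may take the coefficients constant at large $|y|$.

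The eigenvalues $\lambda_b$ of $H$ are real, and the characteristic covectors are $\lambda_b\,dt+\xi\cdot dy$. Those that annihilate the particle's velocity form the *Cherenkov cone*

$$\mathcal C=\{\xi\ne0:\ \det H(0,0,\xi)=0\}.$$

We call the motion *subcritical* if $\mathcal C$ is empty. Otherwise we call it *supercritical* and require three conditions:

- **(S1)** The eigenvalues of $H$ have constant multiplicity near $z(0)$.
- **(S2)** $\partial_\xi\lambda_b(0,0,\xi)\neq0$ wherever $\lambda_b(0,0,\xi)=0$.
- **(S3)** $(0,0,1)\notin\mathcal C$.

Condition (S2) says that no Cherenkov ray is tangent to the trajectory. Condition (S3) says that the hypersurface $y^3=0$ is not characteristic at $z(0)$.

A component of the force is $F(y)=(K\Phi)(0,y)$, where $K$ is any differential operator with smooth coefficients. The choice of $K$ off the trajectory is the usual freedom of extension. The modes are

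$$
f^{\ell\pm}=\lim_{y^3\to0^\pm}\frac{L}{2\pi}\int d\Omega\,P_\ell(\cos\theta)\,F . \tag{4}
$$

We must also require that the singularity at $z(0)$ comes from the recent past of the particle. Let $\chi(t)$ be smooth, equal to 1 near $t=0$ and zero for $|t|\ge\delta$. Let $\Phi_\chi$ be the retarded solution with source $\chi J$. We assume:

- **(R)** For all small $\delta$, $\Phi-\Phi_\chi$ is smooth near $z(0)$.

For motion that has always been subcritical, the construction of Sec. II B shows that the retarded field of a smoothly switched-on source satisfies (R) and is smooth off the trajectory. For supercritical motion, (R) is the statement that no Cherenkov ray emitted earlier returns to $z(0)$.

If $\Phi$ is singular elsewhere on the sphere, as it is where a Mach cone crosses it, we choose an extension $K$ supported in the neighborhood given by (R). A smooth term in $F$ has rapidly decreasing modes that sum to its value at the particle. We may therefore always replace $\Phi$ by $\Phi_\chi$ and take $K$ to have small support.

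To define the renormalized force, let $W(\epsilon,Y)$ be smooth and compactly supported, with

$$W(-\epsilon,-Y)=W(\epsilon,Y),\qquad \int W(0,Y)\,d^3Y=1 .$$

This class contains every normalized even profile, written in any smooth spatial coordinates centered on the particle. We will show that

$$
\langle F\rangle_\epsilon:=\int W(\epsilon,Y)F(\epsilon Y)\,d^3Y=\sum_{j\ge1}p_j\,\epsilon^{-j}+C\log\frac1\epsilon+f^{ren}+o(1), \tag{5}
$$

with finitely many nonzero $p_j$. Equation (5) defines $f^{ren}$.

### B. Short-distance expansion for subcritical motion

Write $\hat F(\xi)=\int e^{-i\xi\cdot y}F\,d^3y$. We seek the transform of the field as a series $\sum_n s^{(n)}(t,\xi)$, in which component $a$ of $s^{(n)}$ is homogeneous in $\xi$ of degree $n+d_a$.

Expand the coefficients of $\mathcal H$ about $y=0$. Each factor of $y$ becomes $i\partial_\xi$ and lowers the degree by one. Equation (3) becomes

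$$
-H(t,0,i\xi)\,s^{(n)}=\hat J^{(n)}-\partial_ts^{(n+1)}+\sum_{j\geq1}\mathcal H_j\,s^{(n+j)} . \tag{6}
$$

Here $\hat J^{(n)}$ is the part of the polynomial $\hat J$ of the appropriate degree, and the $\mathcal H_j$ are differential operators in $\xi$ with polynomial coefficients.

For subcritical motion $H$ is invertible for small $|t|$, so Eq. (6) determines every $s^{(n)}$ as a rational function of $\xi$. Use the source $\chi J$ and choose a symbol asymptotic to the resulting series. Its inverse transform vanishes for $t\le-\delta$ and solves Eq. (3) up to a smooth error. By well-posedness, it differs from $\Phi_\chi$ by a smooth function.

Applying $K$, we obtain $\hat F\sim\sum_{n\le n_0}\sigma_n$, where $\sigma_n$ is rational and homogeneous of degree $n$. Such a function satisfies

$$
\sigma_n(-\xi)=(-1)^n\sigma_n(\xi). \tag{7}
$$

This identity is the reason that $C$ and $\Delta$ vanish.

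### C. Short-distance expansion for supercritical motion

The rational functions now have poles on $\mathcal C$, and we must find how the retarded field treats them.

Choose a smooth closed surface $\Sigma$ in $\xi$-space that is symmetric under $\xi\to-\xi$ and crosses each ray once, transversally. By (S3), we can require it to coincide with the cylinder $|\xi_\perp|=1$ near $\mathcal C$, where $\xi_\perp=(\xi_1,\xi_2)$. Write $\xi=\kappa\omega$ with $\omega\in\Sigma$, and define $d\omega$ by $d^3\xi=\kappa^2d\kappa\,d\omega$. For subcritical motion, $\Sigma$ can be the unit sphere.

Use Eq. (3) to remove the time derivatives from $K$. This adds a polynomial to $\hat F$, which obeys Eq. (7) and which we suppress. We then have $\hat F=\int\tilde\Phi\cdot\Phi_\chi\,d^3y$ at $t=0$, where $\tilde\Phi(0,y)$ is $e^{-i\xi\cdot y}$ times a polynomial in $\xi$ with smooth, compactly supported coefficients. Evolving $\tilde\Phi$ by the transposed equation $\partial_t\tilde\Phi=-\mathcal H^T\tilde\Phi$ gives

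$$
\hat F(\xi)=\int_{-\delta}^0dt\,\chi(t)\int\tilde\Phi\cdot J\,d^3y . \tag{8}
$$

Under (S1), and for small $\delta$, geometric optics [13] gives

$$
\tilde\Phi\sim\sum_be^{-i\kappa S_b}\sum_j\kappa^{j}\,\tilde\Phi_{b,j}(t,y,\omega),\qquad \partial_tS_b=\lambda_b(t,y,\partial_yS_b),\quad S_b|_{t=0}=\omega\cdot y . \tag{9}
$$

The sum over $j$ is bounded above, the coefficients are smooth, and truncations are accurate to any prescribed order in $1/|\kappa|$, with derivatives.

We recall the construction because one feature of it matters here. Multiply component $a$ by $\kappa^{d_a}$ and collect powers of $\kappa$. At each order, the part of the amplitude outside the eigenspace of $\lambda_b$ is fixed algebraically. The part inside obeys a transport equation along the rays, with initial value fixed by the data. The energy estimate bounds the error. Only integer powers of $\kappa$ occur, so *the same coefficients describe both limits $\kappa\to\pm\infty$*.

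Write $S_b(t,0,\omega)=t\Lambda_b(t,\omega)$, so that $\Lambda_b(0,\omega)=\lambda_b(0,0,\omega)$. Up to a rapidly decreasing error, Eq. (8) is

$$
\hat F(\kappa\omega)=\sum_b\int_{-\delta}^0dt\;e^{-i\kappa t\Lambda_b(t,\omega)}\,a_b(t,\omega,\kappa). \tag{10}
$$

Each amplitude $a_b$ has an expansion in integer powers of $\kappa$ and vanishes to all orders at $t=-\delta$.

Away from the zeros of $\lambda_b$, the phase has nonzero $t$-derivative when $\delta$ is small. Integration by parts then gives a pointwise expansion in powers of $\kappa$, with the same coefficients for both signs.

At a zero of $\lambda_b$, homogeneity makes the radial derivative of $\lambda_b$ vanish. By (S2), its derivative along $\Sigma$ does not vanish. We can therefore use $\Lambda=\Lambda_b(t,\omega)$ as a coordinate on a small patch of $\Sigma$. Integrate one term of Eq. (10) against a test function $g(\omega)$ supported in the patch. The result has the form of the left side of

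$$
\int_{-\infty}^0dt\int d\Lambda\,e^{-i\kappa t\Lambda}\beta(t,\Lambda)\sim\sum_{j\ge0}\frac{i(-i)^j}{\kappa^{j+1}}\int\frac{\partial_t^j\beta(0,\Lambda)\,d\Lambda}{(\Lambda+i0\,\mathrm{sgn}\,\kappa)^{j+1}}, \tag{11}
$$

with $\beta$ smooth and compactly supported.

To prove Eq. (11), expand $\beta$ in $t$ and use

$$\int_{-\infty}^0t^je^{-i\kappa t\Lambda}dt=j!\,i(-i)^j(\kappa\Lambda+i0)^{-j-1}.$$

The $\Lambda$-integral of the Taylor remainder of order $N$ is bounded by a constant times $|t|^N(1+|\kappa t|)^{-N-2}$. It therefore contributes $O(|\kappa|^{-N-1})$.

Summing over patches and branches, we obtain distributions $\sigma_n^\pm$ on $\Sigma$ such that

$$
\int_\Sigma g(\omega)\hat F(\kappa\omega)\,d\omega\sim\sum_{n\le n_0}\kappa^n\int_\Sigma g\,\sigma_n^\pm\,d\omega,\qquad\kappa\to\pm\infty . \tag{12}
$$

The expansion is uniform for $g$ in bounded subsets of $C^\infty(\Sigma)$, and it holds pointwise outside a neighborhood of $\mathcal C$. Off $\mathcal C$, the distributions $\sigma_n^+$ and $\sigma_n^-$ are smooth and equal. There they are the rational functions of Sec. II B, because the same argument at nearby times gives a symbol expansion of the field, and Eq. (3) forces it to obey Eq. (6).

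The two limits in Eq. (12) describe the same function $\hat F$, so $\sigma_n^+(-\omega)=(-1)^n\sigma_n^-(\omega)$. Define

$$\sigma_n=\sigma_n^+=\sigma_n^P+\sigma_n^C,\qquad \sigma_n^{P}=\tfrac12(\sigma_n^++\sigma_n^-),\qquad\sigma_n^{C}=\tfrac12(\sigma_n^+-\sigma_n^-),$$

and extend each homogeneously to $\kappa>0$. Then

$$
\sigma_n^P(-\xi)=(-1)^n\sigma_n^P(\xi),\qquad \sigma_n^C(-\xi)=-(-1)^n\sigma_n^C(\xi),\qquad \operatorname{supp}\sigma_n^C\subset\mathcal C . \tag{13}
$$

For the advanced field, $\int_{-\delta}^0$ is replaced by $-\int_0^\delta$, which reverses $i0$ in Eq. (11). The time-symmetric field thus has the symbols $\sigma_n^P$. Subcritical motion is the case $\sigma_n^C=0$.

## III. MODE-SUM REGULARIZATION

Let $Q_n(\xi_\perp)$ be the term of degree $n+1$ in the Taylor series of $\sigma_n(\xi_\perp,1)$ about $\xi_\perp=0$, with $Q_n=0$ for $n<-1$. Define

$$
A_n=\frac{i}{8\pi^2}\int_0^{2\pi}d\phi\,Q_n(\cos\phi,\sin\phi),\qquad
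B_n=\frac{1}{(2\pi)^3}\,\mathrm{f.p.}\!\int d\xi_3\int_0^{2\pi}d\phi\;\sigma_n(\cos\phi,\sin\phi,\xi_3). \tag{14}
$$

Here f.p. denotes the constant term, as $X\to\infty$, of the integral over $|\xi_3|<X$. Let $W_j(Y)$ be the coefficient of $\epsilon^j$ in $W$, and let $\check W_j(\xi)=\int e^{i\xi\cdot Y}W_j\,d^3Y$. Our main result is the following.

> Assume (R) and, if the motion is supercritical, (S1)–(S3). Then the limits (4) exist and have the expansion (2). Equation (5) holds with $C=B_{-3}$, and
> $$
> f^{ren}=\sum_{\ell=0}^\infty\Big[f^{\ell\pm}-\sum_{n\ge-2}(B_n\pm A_n)Z_n(L)-\frac CL\Big]-\Delta . \tag{15}
> $$
> The sum converges absolutely, and
> $$
> \Delta=\int_\Sigma\frac{d\omega}{(2\pi)^3}\,\sigma^C_{-3}(\omega)\int d^3Y\,W_0(Y)\log\frac{|\omega\cdot Y|}{4}\;-\sum_{n\ge-2}\int\frac{d^3\xi}{(2\pi)^3}\,\sigma_n^C\,\check W_{n+3}. \tag{16}
> $$

We prove this in Secs. III A–C by comparing both the mode sum and the local average with a single constant $f_0$.

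### A. Restriction to the sphere

The modes depend only on the azimuthal average $\bar F^\pm(\rho)$ of the one-sided limit of $F$. Its two-dimensional Fourier transform is

$$
R^\pm(k)=\lim_{y^3\to0^\pm}\int_0^{2\pi}\frac{d\phi}{2\pi}\int\frac{d\xi_3}{2\pi}\,e^{i\xi_3y^3}\hat F(k\cos\phi,k\sin\phi,\xi_3). \tag{17}
$$

Split the integral with a smooth, even cutoff in the direction of $\xi$. Near $\mathcal C$ we have $\kappa=k$, and $\xi_3/k$ is bounded. The limit can then be taken inside the integral, and Eq. (12) applies directly. Elsewhere the expansion is pointwise, and a remainder $O(|\xi|^{-N})$ contributes $O(k^{1-N})$. It remains to treat a single term $\sigma_n$.

By (S3) and Eq. (13), $\sigma_n=\xi_3^n\,\sigma_n(\xi_\perp/\xi_3,1)$ for large $\xi_3$ of either sign. Taylor's theorem gives

$$\sigma_n=(\text{polynomial in }\xi_3)+Q_n(\xi_\perp)\frac{\xi_3}{\xi_3^2+k^2}+O(\xi_3^{-2}).$$

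The polynomial contributes nothing for $y^3\ne0$. The second term has transform $\frac i2Q_n\,\mathrm{sgn}(y^3)e^{-k|y^3|}$. The last term is integrable, and its integral is the finite part in Eq. (14).

By homogeneity, $\sigma_n$ contributes exactly $2\pi c_nk^{n+1}$ to $R^\pm$, where $c_n:=B_n\pm A_n$. The convergence as $y^3\to0^\pm$ is dominated by a tempered, locally integrable function of $\xi_\perp$. Hence the limits exist as distributions, and

$$R^\pm(k)\sim2\pi\sum_nc_nk^{n+1}.$$

With $\vartheta$ the unit step function, now set

$$G=\hat F-\sum_{n\ge-2}\sigma_n-\vartheta(\kappa-1)\,\sigma_{-3},\qquad f_0=\int\frac{d^3\xi}{(2\pi)^3}\,G .$$

When the $\omega$-integral is done first, the integrand is $O(\kappa^{-4})$ at large $\kappa$ and $O(\kappa^{-2})$ at small $\kappa$, so $f_0$ is finite. The odd term $\sigma^P_{-3}$ drops out of Eq. (17), and $\kappa=k$ on the support of $\sigma^C_{-3}$. Therefore

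$$
R^\pm=2\pi\sum_{n\ge-2}c_nk^{n+1}+2\pi C\,\frac{\vartheta(k-1)}{k^2}+R_0,\qquad R_0=O(k^{-3}),\qquad\int_0^\infty R_0\,\frac{k\,dk}{2\pi}=f_0 . \tag{18}
$$

### B. The angular modes

The inverse transform of $2\pi k^{n+1}$ is the distribution [17]

$$
E_n(\rho)=\frac{2^{n+2}\,\Gamma\big(\frac{n+3}2\big)}{\Gamma\big(-\frac{n+1}2\big)}\,\rho^{-n-3}, \tag{19}
$$

which is holomorphic in $n$ for $\operatorname{Re}n>-3$. Because $\rho^2=2-2\cos\theta$, it is also a distribution on the sphere, smooth away from $\theta=0$. The elementary integral

$$\int_{-1}^1(1-x)^\nu P_\ell(x)\,dx=\frac{2^{\nu+1}\,\Gamma(\nu+1)\,\Gamma(\ell-\nu)}{\Gamma(-\nu)\,\Gamma(\ell+\nu+2)},$$

continued in $\nu=-(n+3)/2$, shows that *the modes of $E_n$ are exactly $Z_n(L)$*.

For $n\le-3$, the transform of $2\pi k^{n+1}\vartheta(k-1)$ differs from $E_n$ by a smooth function. At odd $n\le -3$, $E_n$ has a pole, and we take its finite part. The residue is a polynomial in $\cos\theta$, so the modes are still $Z_n(L)$ for large $\ell$.

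Subtracting enough of the $c_nE_n$ from $\bar F^\pm$ leaves a function in a Sobolev space $H^\nu(S^2)$ with $\nu$ as large as we wish. Its modes are $O(L^{1/2-\nu})$. This proves Eq. (2).

To sum the modes, use Eq. (18) and the fact that $\int_1^\infty J_0(k\rho)\,dk/k+\log\rho$ is smooth, with value $\log2-\gamma_E$ at $\rho=0$. The function

$$\bar F^\pm-\sum_{n\ge-2}c_nE_n+C\log\rho$$

then lies in $H^\nu(S^2)$ for every $\nu<2$. Its value at the pole is $f_0+C(\log2-\gamma_E)$. For $\nu>1$, the Cauchy–Schwarz inequality shows that its harmonic series converges absolutely to that value.

The modes of $-\log\rho$ are $\frac12-\log2$ for $\ell=0$ and $L/[\ell(\ell+1)]$ for $\ell\geq1$. Their sum over $\ell<N$ is $\log N+\gamma_E-\log2+o(1)$, while $\sum_{\ell<N}1/L=\log N+\gamma_E+2\log2+o(1)$. Thus

$$
\sum_\ell\left[(-\log\rho)^\ell-1/L\right]=-3\log2 , \tag{20}
$$

and

$$
\sum_{\ell}\Big[f^{\ell\pm}-\sum_{n\ge-2}c_nZ_n-\frac CL\Big]=f_0-C(\gamma_E+\log4). \tag{21}
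$$

### C. The finite remainder

In Fourier space, $\langle F\rangle_\epsilon=\int\hat F(\xi)\,\check W(\epsilon,\epsilon\xi)\,d^3\xi/(2\pi)^3$. We evaluate this on each of the three parts of $\hat F$.

The functions $\omega\mapsto\check W(\epsilon,\epsilon\kappa\omega)$ form a bounded set in $C^\infty(\Sigma)$ and tend to 1 as $\epsilon\to0$. By dominated convergence in $\kappa$, the contribution of $G$ tends to $f_0$.

A term with $n\geq-2$ gives $\epsilon^{-n-3}\int\sigma_n\check W(\epsilon,\xi)\,d^3\xi/(2\pi)^3$. Its expansion has poles in $\epsilon$ and the constant term $\int\sigma_n\check W_{n+3}\,d^3\xi/(2\pi)^3$. Since $\check W_{n+3}$ has parity $(-1)^{n+1}$, only $\sigma_n^C$ contributes to the constant.

In the term with $n=-3$, we may replace $\check W$ by $\check W_0$, with error $O(\epsilon\log\epsilon)$. The odd part $\sigma_{-3}^P$ again drops out. The cosine integral gives

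$$
\int_1^\infty\check W_0(\epsilon\kappa\omega)\frac{d\kappa}\kappa=\log\frac1\epsilon-\gamma_E-\int W_0(Y)\log|\omega\cdot Y|\,d^3Y+o(1). \tag{22}
$$

Because $C=\int_\Sigma\sigma_{-3}^C\,d\omega/(2\pi)^3$, these three contributions establish Eq. (5). Eliminating $f_0$ with Eq. (21) gives Eqs. (15) and (16).

### D. When the $C$ and $\Delta$ terms vanish

The polynomial $Q_n$ has degree $n+1$, so $A_n=0$ unless $n$ is odd and $n\ge-1$. By Eq. (13), the even $B_n$ come only from $\sigma_n^P$, and the odd $B_n$ come only from $\sigma_n^C$.

For subcritical motion, and for the time-symmetric field in either regime, all odd $B_n$ and $\Delta$ therefore vanish. The force $f^{ren}$ is then independent of $W$. This proves items 1 and 3 of the introduction.

For wave equations on a single light cone, every timelike trajectory is subcritical. A monopole source and a first-order $K$ give $n_0=-1$, and Eq. (15) reduces to Eq. (1) with

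$$A=\frac{i}{4\pi}\,\sigma_{-1}(0,0,1),\qquad B=B_{-2},\qquad C=\Delta=0 .$$

The singular force of LFW is a sum of terms of degree $d=-2,-1,0$ in $y$, with parity $(-1)^{d+1}$. Its average (5) has no constant term, so our $f^{ren}$ is theirs.

To complete item 2, suppose $\mathcal C$ is nonempty. Place a monopole source in component $a'$ and observe component $a$. By Eqs. (6) and (11), the leading Cherenkov symbol is a nonzero constant times $\sum_b\delta(\lambda_b)(\Pi_b)_{aa'}$, where $\Pi_b$ is the eigenprojector of $H$. For some $a,a'$ this is a nonzero measure on the compact set $\mathcal C\cap\Sigma$. By the Weierstrass theorem, it has a nonzero integral against some monomial $\xi^I$. For the force $\partial^I\Phi_a$, the top coefficient $B_{n_0}$ then has a nonzero Cherenkov part, and Eq. (13) forces $n_0$ to be odd.

## IV. A POINT MASS IN A PERFECT FLUID

### A. The perturbation equations

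Take any smooth solution of the Einstein–Euler equations, with spacelike surfaces of constant $t$. Denote the energy density by $\mathcal E$, the pressure by $p$, the enthalpy and entropy per baryon by $\mu$ and $s$, the temperature by $T$, and the sound speed by $c$, with $0<c<1$.

A mass $m$ moves on a geodesic with velocity $u$ and couples only to gravity. The fluid velocity at $z(0)$ is $U=\Gamma(u+v\,e_3)$, where $e_1,e_2,e_3$ is an orthonormal triad orthogonal to $u$ and $\Gamma=(1-v^2)^{-1/2}$. We assume $v\ne0,c$.

With $\varpi_\alpha=\mu U_\alpha$, the Euler equation is $U\lrcorner\,d\varpi=T\,ds$. Write $\delta\varpi=d\varphi+\eta$, choosing $\varphi$ so that $U\cdot\eta=-T\delta s$. Then

$$
\mathcal L_U\eta=-\delta U\lrcorner\,d\varpi+\delta T\,ds-\delta s\,dT,\qquad U\cdot\nabla\delta s=-\delta U\cdot\nabla s . \tag{23}
$$

The right sides are algebraic in $\nabla\varphi$, $\eta$, $\delta s$ and the metric perturbation $h$.

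We have $\delta\mu=-U\cdot\delta\varpi+\frac12\mu h_{UU}$. At fixed $s$, the fractional change in baryon density is $\delta\mu/(\mu c^2)$. With $\varsigma:=c^{-2}-1$, baryon conservation and the Einstein equation in Lorenz gauge give

$$
(g^{\alpha\beta}-\varsigma U^\alpha U^\beta)\nabla_\alpha\nabla_\beta\varphi=-\tfrac12\mu\varsigma\,U^\alpha U^\beta U^\gamma\nabla_\alpha h_{\beta\gamma}+\cdots, \tag{24}
$$

$$
\Box h_{\alpha\beta}=-8\pi m\!\int\!(g_{\alpha\beta}+2u_\alpha u_\beta)\,\delta^4\,d\tau-16\pi\frac{\mathcal E+p}{\mu}\Big[2U_{(\alpha}\nabla_{\beta)}\varphi-\varsigma\big(U_\alpha U_\beta+\tfrac12g_{\alpha\beta}\big)U\cdot\nabla\varphi\Big]+\cdots. \tag{25}
$$

The terms omitted from Eq. (24) contain $h$ undifferentiated and at most first derivatives of $\varphi,\eta,\delta s$. Those omitted from Eq. (25) contain $h,\eta,\delta s$ undifferentiated.

Assign weights $0$, $1$ and $2$ to $h$, $\varphi$ and $(\eta,\delta s)$, and one more to the time derivatives of $h$ and $\varphi$. The principal matrix is then block triangular. Its diagonal blocks describe light, sound and advection, and they are diagonalizable with disjoint spectra. The system is therefore strongly hyperbolic and satisfies (S1). Condition (S2) follows from $v\neq0,c$. We assume (R), and we assume (S3) for the sound cone.

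We next bound the amplitudes in Eq. (10). Let $\tilde h,\tilde\varphi,\tilde\eta$ be the components of $\tilde\Phi$ that multiply sources in Eqs. (25), (24) and (23). The particle couples only to $\tilde h$. Because the force contains one derivative of $h$, the weights give

$$\tilde h=O(1),\qquad\tilde\varphi,\ \tilde\eta=O(\kappa^{-1})$$

on every branch.

In the transposed system, $\Box\tilde h$ is driven by $\partial\tilde\varphi$ and $\tilde\eta$. The acoustic equation for $\tilde\varphi$ is driven by $\partial\tilde h$ and $\partial\tilde\eta$. Off the light cone, the first equation is solved algebraically with a gain of $\kappa^{-2}$, so $\tilde h=O(\kappa^{-2})$ on the other branches. On the advected branch the second equation is also algebraic. It gives $\tilde\varphi=O(\kappa^{-2})$, and hence $\tilde h=O(\kappa^{-3})$.

By Eq. (11), sound first contributes to $\sigma_{-3}$, with a simple pole. Advection first contributes to $\sigma_{-4}$. The Appendix shows that Eq. (15) does not require (S3) for so weak a branch. Thus $\sigma_n^C=0$ for $n>-3$.

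The matter terms do not affect $\sigma_{-1}$ or $\sigma_{-2}$. It follows that *Eq. (1) holds, with $A$ and $B$ given by the vacuum expressions of [1,2] evaluated in the metric $g$*.

### B. The $C$ and $\Delta$ terms

In this subsection, $k_\alpha$ is the covector $\xi\cdot dy$, so that $k\cdot u=0$. We set $w=U\cdot k$ and normalize transforms with the rest-frame volume.

The leading terms of the recursion (6) are

$$\hat h_{\alpha\beta}=\frac{8\pi m\,(g_{\alpha\beta}+2u_\alpha u_\beta)}{k^2},\qquad \hat\varphi=\frac{i\mu\varsigma w\,\hat h_{UU}}{2(k^2-\varsigma w^2)} .$$

The transforms of $\eta$ and $\delta s$ have degree $-3$ and first affect $\hat h$ at degree $-5$. The sound pole at degree $-4$ therefore comes only from the displayed $\varphi$ term of Eq. (25).

The force is $-m(\delta_\alpha^\delta+u_\alpha u^\delta)(\nabla_\beta h_{\gamma\delta}-\frac12\nabla_\delta h_{\beta\gamma})u^\beta u^\gamma$, with leading symbol $\frac i2mk_\alpha\hat h_{uu}$. The part of $\sigma_{-3}$ with a sound pole is then

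$$
16\pi^2m^2(\mathcal E+p)(2\Gamma^2-1)^2\,\frac{i\,k_\alpha\,\varsigma^2w^2}{k^4\,(k^2-\varsigma w^2+i0\,\mathrm{sgn}\,w)} . \tag{26}
$$

The sign of $i0$ follows from Eq. (11), which amounts to the shift $k\to k-i0\,dt$. The Cherenkov part is obtained by replacing the reciprocal of the last factor by $-i\pi\,\mathrm{sgn}(w)\,\delta(k^2-\varsigma w^2)$.

For $v<c$, this delta function has no support, so $C=\Delta=0$.

For $v>c$, define

$$\mathcal M=\Gamma v\sqrt\varsigma,\qquad \mathcal N=\sqrt{\mathcal M^2-1},\qquad\bar k(\psi)=e_3+\mathcal N\,(e_1\cos\psi+e_2\sin\psi).$$

The sound cone is generated by $\pm\bar k$, and $|\bar k|=\mathcal M$. Let $g$ be even and homogeneous of degree zero. The integral of $g\,\sigma_{-3}^C$ is then independent of the surface, so we evaluate it on the rest-frame unit sphere. There the delta function is $\delta(1-\mathcal M^2k_3^2)$, with $k_3=k\cdot e_3$, and

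$$
\int_\Sigma\frac{d\omega}{(2\pi)^3}\,g\,\sigma^C_{-3}=C_0\int_0^{2\pi}\frac{d\psi}{2\pi}\,\bar k\,g(\bar k),\qquad C_0=4\pi m^2(\mathcal E+p)\,\frac{\Gamma^2(1+v^2)^2}{v^2}. \tag{27}
$$

Take $W_0$ isotropic in the rest-frame metric, with its scale fixed by $\int W_0\log|Y|\,d^3Y=0$. Then $\int W_0\log|k\cdot Y|\,d^3Y=\log|k|-1$. Also $|\xi_\perp|=|k\cdot\zeta|$, where $\zeta=\partial/\partial x^1+i\,\partial/\partial x^2$. Equations (14), (16) and (27) give

$$
C=C_0\,e_3,\qquad\Delta=-C_0\int_0^{2\pi}\frac{d\psi}{2\pi}\;\bar k\,\Big[1+\log\frac{4|\bar k\cdot\zeta|}{\mathcal M}\Big]. \tag{28}
$$

The coefficient $C_0$ is the one found in [7,8,10].

To evaluate $\Delta$, set $\zeta_\pm=(e_1\pm ie_2)\cdot\zeta$ and orient $e_2$ so that $\zeta_-\neq0$. Let $z_1,z_2$ be the roots of

$$\mathcal N\zeta_-z^2+2(e_3\cdot\zeta)\,z+\mathcal N\zeta_+=0 .$$

Then $|\bar k\cdot\zeta|=\frac12\mathcal N|\zeta_-|\prod_j|e^{i\psi}-z_j|$, and (S3) says that $|z_j|\ne1$. With $\varrho_j=\max(1,|z_j|)$, the power series of the logarithm shows that the $\psi$-averages of $\log|e^{i\psi}-z_j|$ and $e^{i\psi}\log|e^{i\psi}-z_j|$ are $\log\varrho_j$ and $-z_j/(2\varrho_j^2)$. Hence

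$$
\Delta=-C_0\,e_3\Big[1+\log\frac{2\mathcal N|\zeta_-|\varrho_1\varrho_2}{\mathcal M}\Big]+\frac{C_0\mathcal N}2\sum_{j=1}^2\frac{e_1\operatorname{Re}z_j+e_2\operatorname{Im}z_j}{\varrho_j^2}. \tag{29}
$$

Replacing $W_0$ by any other profile that is axisymmetric about $e_3$ changes only the first term. No local prescription of this kind, built from $u$ and $U$, can remove the second.

## V. THE REMAINDER FOR AN ORBIT THROUGH A STATIC SPHERICAL FLUID

Let the background be static and spherical, with areal radius $r$ and with the fluid at rest. In the static frame, write the particle's velocity as $v(\cos\iota\,\hat r+\sin\iota\,\hat n)$, where $\hat n$ is tangent to the sphere and $0\le\iota\le\pi$. Set

$$b=\sin\iota\,\hat r-\cos\iota\,\hat n,\qquad e_1=-b,\qquad\cos\Theta=c/v .$$

Then $\mathcal N=\Gamma\tan\Theta$. The spatial part of $-\bar k$ has length $\mathcal M/\sqrt{1-c^2}$ and makes the angle $\Theta$ with the velocity. Consequently

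$$|\bar k\cdot\zeta|^2=\frac{r_0^2\mathcal M^2}{1-c^2}\prod_\pm\big(X_\pm+V_\pm\cos\psi\big),\qquad X_\pm=1\pm\cos\Theta\cos\iota,\quad V_\pm=\pm\sin\Theta\sin\iota .$$

Put $D_\pm=X_\pm+(X_\pm^2-V_\pm^2)^{1/2}=X_\pm+|\cos\Theta\pm\cos\iota|$. The averages of $\log(X_\pm+V_\pm\cos\psi)$, without and with a factor $\cos\psi$, are $\log(D_\pm/2)$ and $V_\pm/D_\pm$. Equation (28) becomes

$$
\Delta=-C_0\Big\{e_3\Big[1+\log\frac{2r_0\mathcal R}{\sqrt{1-c^2}}\Big]+\Gamma\,\mathcal T\,b\Big\}, \tag{30}
$$

where $\mathcal R$ and $\mathcal T$ depend on whether the radial speed is subsonic:

| Radial speed | $\mathcal R$ | $\mathcal T$ |
|---|---|---|
| $v\lvert\cos\iota\rvert<c$ | $(1+c/v)\sin\iota$ | $(v/c-1)\cot\iota$ |
| $v\lvert\cos\iota\rvert>c$ | $\sqrt{1-c^2/v^2}\,(1+\lvert\cos\iota\rvert)$ | $\mathrm{sgn}(\cos\iota)\,\sin\iota/(1+\lvert\cos\iota\rvert)$ |

The transverse term vanishes only for purely tangential or purely radial motion. Otherwise, omitting it leaves a spurious force that is generically comparable to the coefficient of the Coulomb logarithm.

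We can check Eq. (30) in two ways. First, for a circular orbit $\mathcal T=0$ and $\mathcal R=1+c/v$. This reproduces the factor $\log[r_0(1+c/v)]$ found in [8]; the remaining constant reflects a different local cutoff.

Second, consider the limit $c\ll v\ll1$. The time-odd part of the wake is then a line of mass along $e_3$, with density linear in the distance $Y_3$ along it. Its force field is $-C_0\nabla(Y_3\log|Y_\perp|)$. Averaging this field over a small circle tangent to the sphere gives

$$-C_0\big\{e_3\log[r_0\rho\,(1+|\cos\iota|)/2]+\mathcal T\,b\big\},$$

with $\mathcal T$ as in the second row of the table. Its isotropic average is $-C_0e_3(\log\epsilon+\log2-1)$. Together with Eq. (20), these position-space results reproduce Eq. (30).

## VI. CONCLUSIONS

The vanishing of $C$ and $\Delta$ does not depend on a Hadamard form, on a single light cone, or on the particle being a monopole. It follows from the parity of rational symbols, and it holds whenever the trajectory is subcritical. For supercritical motion satisfying (S1)–(S3), the failure is confined to the time-odd field and is given by Eqs. (14)–(16). For a mass in a perfect fluid, Eqs. (28) and (29) complete the mode-sum formula on generic orbits.

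We have not treated exactly critical speeds, supercritical motion in systems of variable multiplicity, or instants at which the particle crosses its own earlier Mach cone.

## APPENDIX: WEAKLY COUPLED BRANCHES

Suppose that a branch satisfies (S2) and has amplitude $a_b=O(\kappa^{-3})$. We show that Eqs. (5), (15) and (16) remain valid if (S3) fails for that branch. We do not claim the full expansion (2) in this case.

Let $G_b$ be the contribution of the branch to Eq. (10). By Eq. (11), it does not affect $\sigma_n$ for $n\geq-3$. Away from the zeros of $\lambda_b$, it is $O(\kappa^{-4})$.

Near those zeros, write $|G_b|^2$ as a double integral over $t$ and $t'$. The phase is $\kappa(t-t')$ times a function whose $\omega$-gradient is nonzero for small $\delta$. Two integrations by parts in $\omega$ give

$$\int_\Sigma|G_b(\kappa\omega)|^2d\omega\le\text{const}\cdot\kappa^{-6}\iint\frac{dt\,dt'}{(1+\kappa|t-t'|)^2}=O(\kappa^{-7}).$$

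The high-frequency part of $G_b$ is therefore the transform of a function in $H^\nu(\mathbb R^3)$ for every $\nu<2$.

Take $3/2<\nu<2$. Then $G_b$ is absolutely integrable and can be included in $G$ in Secs. III A and III C. By the trace theorem, its contribution to $\bar F^\pm$ lies locally in $H^{\nu-1/2}$, with $\nu-\frac12>1$. This is the only property of the remainder used to derive Eq. (21). The same reasoning shows that, for these three equations, (R) may be weakened to the requirement that $K(\Phi-\Phi_\chi)|_{t=0}$ lie locally in $H^\nu$ for some $\nu>3/2$.
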